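\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\XX}{\mathbb X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\title{The Mullins--Sekerka problem with an arbitrary contact angle:\\ well-posedness for $C^1$ interfaces and qualitative behaviour}
\author{Claude}
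\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove local well-posedness of the two-phase Mullins--Sekerka problem for an interface that meets the boundary at a prescribed angle in $(0,\pi)$, in every dimension. The initial interface only has to satisfy the angle condition and to be of class $C^1$, which is critical for the scaling. The proof rests on a maximal regularity estimate in time-weighted H\"older and Morrey spaces, obtained by a blow-up argument. For positive times the interface is of class $C^{2+\kappa}$ for every $\kappa<1$. It fails to be $C^{2,1}$ at every moving contact point where the angle is not a right angle.

We then turn to equilibria. Near a normally stable equilibrium, solutions exist globally and converge exponentially. If the wall and the angle are analytic, an equilibrium is stable if and only if it locally minimizes the capillary energy at fixed volume.
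\end{abstract}

\section{Introduction}

We consider two phases in a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, separated by an interface that moves by the Mullins--Sekerka law and ends on the boundary. The contact takes place on a relatively open, smooth part $\W$ of $\partial\Omega$, called the wall. Thus $\Omega$ may be a smooth domain with $\W=\partial\Omega$, or a cylinder with lateral boundary $\W$. The contact angle is a given smooth function $\alpha:\W\to(0,\pi)$, for instance a constant.

By an \emph{interface} we mean a nonempty compact embedded $C^1$ hypersurface $\Gamma\subset\Omega\cup\W$ with boundary $\partial\Gamma=\Gamma\cap\W$, which is transversal to $\W$ and splits $\Omega\setminus\Gamma$ into two open sets $\Omega^\pm$ lying on opposite sides of it. Neither $\Gamma$ nor $\Omega^\pm$ has to be connected, and $\partial\Gamma$ may be empty. The unit normals $n_\Gamma$ and $n_{\partial\Omega}$ point out of $\Omega^+$ and $\Omega$, respectively. The problem is
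\begin{subequations}\label{ms}
\begin{align}
V&=\llbracket n_{\Gamma(t)}\cdot\nabla\mu\rrbracket &&\text{on }\Gamma(t),\label{msa}\\
\mu&=H &&\text{on }\Gamma(t),\\
\Delta\mu&=0 &&\text{in }\Omega\setminus\Gamma(t),\label{msc}\\
n_{\partial\Omega}\cdot\nabla\mu&=0 &&\text{on }\partial\Omega,\label{msd}\\
n_{\Gamma(t)}\cdot n_{\partial\Omega}&=-\cos\alpha &&\text{on }\partial\Gamma(t),\label{mse}\\
\Gamma(0)&=\Gamma_0.
\end{align}
\end{subequations}
Here $V$ is the normal velocity, $H=\div_\Gamma n_\Gamma$ is the mean curvature, and $\llbracket\cdot\rrbracket$ is the trace from $\Omega^-$ minus the trace from $\Omega^+$. Reversing the signs of $H$ and $\mu$ gives the form used in \cite{ARW}. Condition \eqref{mse} says that $\Omega^+$ has opening angle $\alpha$ along the contact line. We call an interface \emph{admissible} if it satisfies this condition.

The potential $\mu$ is sought in $H^1(\Omega)$, and \eqref{msa}, \eqref{msc}, \eqref{msd} are understood as
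\begin{equation}\label{weak}
\int_\Omega\nabla\mu\cdot\nabla\phi+\int_{\Gamma(t)}V\phi=0\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The choices $\phi=1$ and $\phi=\mu$ show that $|\Omega^+(t)|$ is constant and that the capillary energy decreases:
\begin{equation}\label{energy}
E(\Gamma):=|\Gamma|-\int_{\W\cap\partial\Omega^+}\cos\alpha,\qquad \frac{d}{dt}E(\Gamma(t))=-\int_\Omega|\nabla\mu|^2 .
\end{equation}

For closed interfaces, classical solutions go back to Chen, Hong and Yi \cite{CHY} and to Escher and Simonett \cite{ES}. See \cite{EMM} for planar graphs in subcritical Sobolev spaces. The work closest to ours is that of Abels, Rauchecker and Wilke \cite{ARW}. They prove local well-posedness for $\alpha=\pi/2$ and $n=2,3$, with an initial height function that is small in a Besov space $B^{4-1/q-3/p}_{qp}\subset C^2$. They also prove that flat interfaces in a cylinder are stable. Still for $\alpha=\pi/2$, Garcke and Rauchecker \cite{GR} analyse the stability of equilibria in the plane, and Rauchecker and Wilke \cite{RW} couple the problem to the Navier--Stokes equations. For general constant angles, Hensel and Stinson \cite{HS} construct weak solutions. To our knowledge, neither existence nor uniqueness of strong solutions was known for any $\alpha\ne\pi/2$. For the related one-phase Darcy flow in the plane, well-posedness is known for small angles \cite{KM}, and there are a priori estimates for a dynamic contact angle \cite{BCG}.

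We obtain the following results for every $n\ge2$ and every $\alpha$.
\begin{enumerate}\itemsep0pt
\item Every admissible $C^1$ interface is the initial value of a unique maximal classical solution (Theorem \ref{main}). No smallness is required. The solution map extends smoothly to small Lipschitz perturbations, which may have corners and may violate the angle condition (Proposition \ref{local}).
\item For $t>0$ the interface is of class $C^{2+\kappa}$ for all $\kappa<1$. This is optimal, because $H$ contains the term $\pi^{-1}V\cos^2\alpha\; d\log d$, where $d$ is the distance to the contact line (Theorem \ref{sharp}).
\item Normally stable equilibria are stable, with exponential convergence. A negative direction of the second variation implies instability. For analytic data, the stable equilibria are exactly the local minimizers of $E$ at fixed volume (Theorem \ref{stab}).
\end{enumerate}
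The slope of a height function is invariant under the scaling $h\mapsto\lambda^{-1}h(\lambda^3t,\lambda x)$ of the problem. In this sense $C^1$ and Lipschitz data are critical.

Let us explain the choice of function spaces. At a right angle one can reflect the interface across the wall, and this is the basis of \cite{ARW}. At any other angle one phase fills an obtuse wedge, say of opening $\theta$. The solution of the mixed problem for $\mu$ then behaves in general like $d^{\pi/(2\theta)}$, so its flux is unbounded even for smooth Dirichlet data. However, $\pi/(2\theta)$ always exceeds $1/2$. We therefore control $H$ in $C^\gamma$ with
\[
\frac12<\gamma<\frac{\pi}{2\theta}.
\]
By the first inequality, $C^\gamma$ functions on $\Gamma$ have extensions whose gradients lie in an $L_2$-Morrey space. By the second, the mixed problem is solvable in that space. Morrey spaces are preserved under multiplication by bounded functions. As a result the Dirichlet-to-Neumann operator depends smoothly on the interface in the Lipschitz norm, and this is what allows critical data.

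Several of our tools are borrowed. The reduction to a height function follows \cite{ARW,ES,Vog}. Scale-invariant norms for Lipschitz data were used for geometric flows by Koch and Lamm \cite{KL}. H\"older versions appear in the work of Giga and Katayama \cite{GK} on surface diffusion with a contact angle, and of Chen, Hu and Nguyen \cite{CHN1,CHN2} on the Muskat problem with surface tension and no contact line. The latter authors reach critical or log-critical data, and they also freeze coefficients at a smooth approximation of the initial value. The proof of Schauder estimates by blow-up is modelled on Simon \cite{Sim97}, and the convergence argument on Simon \cite{Sim83}.

\textbf{Outline of this paper.} Section \ref{s2} introduces the function spaces. In Section \ref{s3} we pass to an equation for a height function. Section \ref{s4} proves maximal regularity for its linearization. Section \ref{s5} treats the nonlinear problem and the regularity at the contact line, and Section \ref{s6} treats equilibria. The appendices contain the elliptic estimates and the extension of boundary data.

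\section{Preliminaries and Function Spaces}\label{s2}

\subsection{Scaled H\"older Spaces}

Let $M$ be a compact smooth Riemannian manifold, possibly with boundary. For a function or tensor field $v$ on $M$, and for $0<\kappa<1$ and $0<r\le1$, put
\[
|v|_{m+\kappa;r}:=\sum_{j=0}^m r^j\|\nabla^jv\|_\infty+r^{m+\kappa}[\nabla^mv]_\kappa ,
\]
where $[\cdot]_\kappa$ is the H\"older seminorm. Fix $\gamma\in(1/2,1)$ and $0<T\le1$, and write $\beta:=(1+\gamma)/3$. We define Banach spaces $\GG$, $\XX$, $\EE$ of functions on $(0,T]\times M$ by the norms
\begin{gather*}
\|g\|_\GG:=\sup_{t\le T}|g(t)|_{1+\gamma;t^{1/3}}+\sup_{t/2\le s<t\le T}\Big(\frac t{t-s}\Big)^\beta\|g(t)-g(s)\|_\infty,\\
\|h\|_\XX:=\|h\|_\GG+\|\nabla h\|_\GG,\qquad \|u\|_\EE:=\|t^{-1/3}u\|_\GG+\|\nabla u\|_\GG .
\end{gather*}
We write $\EE(T)$ when the interval matters, and $\GG_\partial$ for the space $\GG$ over $\partial M$. Elements of $\EE$ tend to zero uniformly as $t\to0$. By interpolation, elements of $\XX$ are continuous on $(0,T]$ with values in $C^{2+\gamma'}$ for all $\gamma'<\gamma$. For $u\in\EE$ and for time-independent $k$ we have
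\begin{equation}\label{small}
\|u\|_\GG\le CT^{1/3}\|u\|_\EE,\qquad \|k\|_\GG\le\|k\|_\infty+CT^{1/3}\|k\|_{C^{1+\gamma}} .
\end{equation}

The space $\GG$ is an algebra, uniformly in $T$. If $F$ is smooth, the chain rule and Taylor's formula show that $g\mapsto F(\cdot,g)$ is smooth in $\GG$. Each derivative of this map is bounded, uniformly in $T$, on bounded sets of functions with values in a fixed compact subset of the domain of $F$.

\begin{lemma}\label{moll}
There is a linear operator $\cR$ from $W^1_\infty(M)$ to the smooth functions on $(0,1]\times M$ such that, with $C$ independent of $T$,
\begin{align*}
\|\cR v\|_\XX+\|t\partial_t\cR v\|_\EE+\sup_{t\le T}t^{-1/3}\|\cR v(t)-v\|_\infty&\le C\|v\|_{W^1_\infty},\\
\|\cR k-k\|_\EE+\sup_{t\le T}t^{2/3}\|\partial_t\cR k(t)\|_\infty&\le CT^{1/3}\|k\|_{C^{2+\gamma}} .
\end{align*}
If $v\in C^1$, then $\cR v(t)\to v$ in $C^1$ as $t\to0$.
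\end{lemma}

\begin{proof}
Localize by a partition of unity. In each chart, extend across the boundary by a higher order reflection and convolve with an even mollifier at scale $t^{1/3}$. The usual estimates for mollifiers give
\begin{align*}
\|\partial_t^i\nabla^j\cR v\|_\infty&\le C_{ij}t^{(1-j)/3-i}\|v\|_{W^1_\infty}&&(i+j\ge1),\\
\|\partial_t^i\nabla^j(\cR k-k)\|_\infty&\le Ct^{(2-j)/3-i}\|k\|_{C^2}&&(i\le1,\ j\le2).
\end{align*}
They also give $\|\cR k(t)\|_{C^{2+\gamma}}\le C\|k\|_{C^{2+\gamma}}$ and the convergence in $C^1$. The assertions follow.
\end{proof}

\subsection{A Morrey Space on an Interface}\label{s22}

A \emph{model pair} $(D,S)$ is either $(\R^n,\{x_2=0\})$ or
\[
D=\{x_2>0\},\qquad S=\{(s\cos\theta,s\sin\theta,y):s\ge0,\ y\in\R^{n-2}\},\qquad0<\theta<\pi .
\]
Let $\Gamma$ be an interface. Near each $x\in\Gamma$ there is a $C^1$ \emph{flattening chart}, which maps $(\Omega,\Gamma,x)$ to $(D,S,0)$ and has an orthogonal differential at $x$. To obtain it, use defining functions of $\Gamma$ and of $\W$ as coordinates and correct by a linear map. The chart is $C^2$ if $\Gamma$ is. By uniform continuity of the normals, its differential oscillates by at most $\varepsilon$ on $B_s(x)$, provided $s\le s(\varepsilon)$ and either $x\in\partial\Gamma$ or $s\le\dist(x,\partial\Omega)$.

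Put $\Omega_\rho(x):=\Omega\cap B_\rho(x)$. We fix a small $r_0\le1$ such that the scaled trace inequalities
\begin{align}
\inf_c\|\phi-c\|_{L_2(\Gamma\cap B_{\rho/2}(x))}&\le C\rho^{1/2}\|\nabla\phi\|_{L_2(\Omega_\rho(x))},\label{tr1}\\
\|\phi\|_{L_2(\Gamma)}&\le C\rho^{1/2}\|\nabla\phi\|_{L_2(\Omega)}\quad\text{if $\phi=0$ outside $B_\rho(x)$}\label{tr2}
\end{align}
hold for $x\in\Gamma$, $\rho\le r_0$ and $\phi\in H^1(\Omega)$.

Let $H^{1/2}$ be the trace space of $H^1(\Omega)$ on $\Gamma$, and let $H^{-1/2}$ be its dual. Thus $f\in H^{-1/2}$ acts on $H^1(\Omega)$ through the trace. For $0<\kappa<1$ and $0<r\le r_0$ put
\begin{gather*}
\|f\|_{x,\rho}:=\sup\big\{|\langle f,\phi\rangle|:\phi\in H^1(\Omega),\ \phi=0\text{ outside }B_\rho(x),\ \|\nabla\phi\|_{L_2}\le1\big\},\\
\|f\|_{Y^\kappa_r}:=\sup_{x\in\Gamma,\ \rho\le r_0}\rho^{-n/2}\min\{1,\rho/r\}^{1-\kappa}\|f\|_{x,\rho}.
\end{gather*}
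These norms are equivalent for different $r$:
\begin{equation}\label{mono}
\|f\|_{Y^\kappa_R}\le\|f\|_{Y^\kappa_r}\le(R/r)^{1-\kappa}\|f\|_{Y^\kappa_R},\qquad r\le R\le r_0 .
\end{equation}
We denote by $Y^\kappa$ the corresponding Banach space, normed with $r=r_0$. For $\kappa=\gamma$ we drop the superscript. A partition of unity shows that $Y^\kappa\hookrightarrow H^{-1/2}$. A sequence that is bounded in $Y$ and converges in $H^{-1/2}$ also converges in $Y^{\gamma'}$ for $\gamma'<\gamma$, since small radii contribute only $O(\rho^{\gamma-\gamma'})$.

For a function $f$ on $\Gamma$, \eqref{tr2} gives $\|f\|_{x,\rho}\le C\rho^{1/2}\|f\|_{L_2(\Gamma\cap B_\rho(x))}$. With $d:=\dist(\cdot,\partial\Gamma)$ we deduce
\begin{equation}\label{bdd}
\|f\|_{Y^\kappa_r}\le C\|f\|_\infty,\qquad \|f\|_{Y_r}\le C\|(d/r)^{1-\gamma}f\|_\infty .
\end{equation}
The second bound uses $\gamma>1/2$. Finally, for $T\le r_0^3$, let $\FF$ be the space of all $f\in C((0,T];H^{-1/2})$ with
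\[
\|f\|_\FF:=\sup_{t\le T}t^{2/3}\|f(t)\|_{Y_{t^{1/3}}}<\infty .
\]

\section{Reduction to a Height Function}\label{s3}

We use curvilinear coordinates as in \cite{ARW,Vog}. Ours preserve volume, and the reference surface need not be admissible.

\begin{lemma}\label{coord}
Let $\Gamma_*$ be an interface. There are a smooth interface $\Sigma$, a set $\mathcal O=\{(p,w):p\in\Sigma,\ w_-(p)<w<w_+(p)\}$ with smooth $w_-<0<w_+$, and a smooth diffeomorphism $X$ of $\mathcal O$ onto a relatively open and relatively compact subset of $\Omega\cup\W$, with the following properties.
\begin{enumerate}\itemsep0pt
\item $X(p,0)=p$, and $X(p,w)\in\W$ if and only if $p\in\partial\Sigma$.
\item $X$ carries $d\sigma\,dw$ to Lebesgue measure, where $\sigma$ is the surface measure of $\Sigma$.
\item For some $h_*\in C^1(\Sigma)$ we have $\Gamma_*=\Gamma_{h_*}$, where $\Gamma_h:=\{X(p,h(p)):p\in\Sigma\}$. The phase $\Omega^+$ lies on the side $w<h_*$.
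\end{enumerate}
If $\Gamma_*$ is smooth, we may take $\Sigma=\Gamma_*$.
\end{lemma}

\begin{proof}
By transversality and a partition of unity there is a smooth vector field $Z$, supported near $\Gamma_*$ and tangent to $\W$, with $Z\cdot n_{\Gamma_*}>0$. For small $c>0$ its flow $(x,s)\mapsto\Phi_s(x)$ is a $C^1$ diffeomorphism of $\Gamma_*\times[-2c,2c]$ onto a neighbourhood of $\Gamma_*$ in $\Omega\cup\W$. There $s$ is a $C^1$ function with $Z\cdot\nabla s=1$. Let $\Sigma$ be the zero set of a smooth function close to $s$ in $C^1$. It crosses each flow segment once, transversally and near $s=0$. So $X(p,w):=\Phi_w(p)$, $|w|<c$, has properties 1 and 3. If $J>0$ is its Jacobian, replacing $w$ by $\int_0^wJ(p,s)\,ds$ gives property 2.
\end{proof}

Height functions are always assumed to have their graph in $\mathcal O$. We identify $\Gamma_h$ with $\Sigma$ through $p\mapsto X(p,h(p))$. Up to an additive constant,
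\[
E(h):=E(\Gamma_h)=\int_\Sigma e(p,h,\nabla h)+\int_{\partial\Sigma}b(p,h)
\]
with smooth $e$ and $b$. By property 2, $e(p,w,\xi)$ is the length of the covector $dw-\xi$ in the Euclidean metric pulled back by $X$. These covectors form an affine hyperplane not containing $0$, so $e_{\xi\xi}$ is positive definite. With $\nu$ the outer conormal of $\Sigma$, put
\begin{align*}
K(h)&:=-\div e_\xi(\cdot,h,\nabla h)+e_w(\cdot,h,\nabla h)&&\text{on }\Sigma,\\
B(h)&:=\nu\cdot e_\xi(\cdot,h,\nabla h)+b_w(\cdot,h)&&\text{on }\partial\Sigma .
\end{align*}
Then $E'(h)\psi=\int_\Sigma K(h)\psi+\int_{\partial\Sigma}B(h)\psi$ for $h\in C^2$.

For a moving graph, property 2 gives $\int_{\Gamma_h}V\phi=\int_\Sigma\partial_th\,\phi\,d\sigma$. On the other hand, the first variation of $E$ is $\int_{\Gamma}HV+\int_{\partial\Gamma}(\cos\theta-\cos\alpha)V/\sin\theta$, where $\theta$ is the actual contact angle. Comparing the two formulas, we see that $K(h)$ is the mean curvature of $\Gamma_h$ and that $B(h)$ is a positive multiple of $\cos\theta-\cos\alpha$. The last identity is pointwise in $(h,\nabla h)$. Hence $h\in C^1$ is admissible if and only if $B(h)=0$.

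\begin{lemma}\label{reg}
Let $h\in C^2(\Sigma)$ satisfy $B(h)=0$ and $K(h)\in C^\kappa$, where $0<\kappa<1$. Then $h\in C^{2+\kappa}$. Its norm is bounded in terms of $\|h\|_{C^2}$, $\|K(h)\|_{C^\kappa}$ and a compact subset of $\mathcal O$ containing the graph.
\end{lemma}

\begin{proof}
In a boundary chart let $v$ be a tangential difference quotient of $h$. The difference quotient of a $C^\kappa$ function is a tangential derivative of an average of its translates. Therefore $\int(\tilde a\nabla v+F)\cdot\nabla\psi=0$ for all $\psi$ supported in the chart. Here the boundary integral has been written as the integral of a normal derivative and included in $F$. Uniformly in the increment, $\tilde a$ is elliptic and Lipschitz and $F$ is bounded in $C^\kappa$. The Schauder estimate for conormal problems \cite[Chapter 5]{Lie} bounds $v$ locally in $C^{1+\kappa}$ by $C(\|v\|_\infty+\|F\|_{C^\kappa})$. The remaining second derivative is read off from the equation. Interior charts are treated in the same way.
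\end{proof}

For Lipschitz $h$ and $g\in H^{1/2}$, the \emph{harmonic extension} of $g$ is the minimizer $\mu$ of $\int_\Omega|\nabla\mu|^2$ with trace $g$ on $\Gamma_h$. We define $N(h):H^{1/2}\to H^{-1/2}$ by
\[
\langle N(h)g,\phi|_{\Gamma_h}\rangle:=\int_\Omega\nabla\mu\cdot\nabla\phi,\qquad\phi\in H^1(\Omega).
\]
Functions on $\Sigma$ are regarded as elements of $H^{-1/2}$ by integration against $d\sigma$. In view of \eqref{weak}, problem \eqref{ms} becomes
\begin{equation}\label{eq}
\partial_th+N(h)K(h)=0\quad\text{on }\Sigma,\qquad B(h)=0\quad\text{on }\partial\Sigma .
\end{equation}

\begin{definition}\label{classical}
A family of interfaces $\Gamma(t)$, $0<t<T$, is a \emph{classical solution} if every time has a neighbourhood $I$ on which, in some coordinates as above, the family is given by a solution $h\in C(I;C^2(\Sigma))\cap C^1(I;C(\Sigma))$ of \eqref{eq}. It has \emph{initial value} $\Gamma_0$ if $\Gamma(t)\to\Gamma_0$ in $C^1$ as $t\to0$, that is, if the height functions converge in $C^1$.
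\end{definition}

By the implicit function theorem these notions do not depend on the coordinates. An initial value is necessarily admissible.

Given the coordinates, let $\gamma_*$ be the infimum of $\pi/(2\max\{\alpha,\pi-\alpha\})$ over $\W\cap X(\mathcal O)$, with $\gamma_*:=1$ if this set is empty. Then $1/2<\gamma_*\le1$. From now on we fix
\[
1/2<\gamma<\gamma_*
\]
and an admissible \emph{base point} $h_*\in C^1(\Sigma)$. The spaces $Y^\kappa$ and $\FF$ refer to $\Gamma_*=\Gamma_{h_*}$, and $N_*:=N(h_*)$. The following lemma is proved in Appendix \ref{aA}.

\begin{lemma}\label{DN}
\begin{enumerate}\itemsep0pt
\item Let $0<\kappa<1$, $g\in H^{1/2}$ and $N_*g\in Y^\kappa$. Then $g\in C^\kappa$ and
\begin{equation}\label{hold}
|g|_{\kappa;r}\le C\big(\|g\|_\infty+r\|N_*g\|_{Y^\kappa_r}\big),\qquad r\le r_0 .
\end{equation}
For $x\in\Gamma_*$ and $\rho\le r_0$, the harmonic extension $\mu$ of $g$ satisfies
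\begin{equation}\label{cacc}
\|\mu\|_\infty\le\|g\|_\infty,\qquad\|\nabla\mu\|_{L_2(\Omega_{\rho/2}(x))}\le C\big(\rho^{n/2-1}\|g\|_\infty+\|N_*g\|_{x,\rho}\big).
\end{equation}
\item There is a ball $\mathcal U\subset W^1_\infty(\Sigma)$ around $h_*$ such that $N:\mathcal U\to\mathcal L(C^\gamma,Y)$ is smooth, with bounded derivatives of every order. Moreover $N:\mathcal U\to\mathcal L(H^{1/2},H^{-1/2})$ is continuous.
\item For $h\in\mathcal U$, the operator $N(h)$ is an isomorphism from $C^\gamma$ modulo constants onto $\{f\in Y:\langle f,1\rangle=0\}$, with uniformly bounded inverse.
\end{enumerate}
\end{lemma}

By part 2 and \eqref{mono},
\begin{equation}\label{Nscale}
\|N(h)g\|_{Y_r}\le Cr^{\gamma-1}\|g\|_{C^\gamma}\le Cr^{-1}|g|_{\gamma;r},\qquad h\in\mathcal U,
\end{equation}
and likewise for the derivatives of $N$.

\section{Maximal Regularity for the Linearized Problem}\label{s4}

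The natural coefficient of the linearization is $a_*:=e_{\xi\xi}(\cdot,h_*,\nabla h_*)$, which is merely continuous. We replace it by a smooth symmetric tensor $a$, put $Lu:=-\div(a\nabla u)$, and study
\begin{equation}\label{lin}
\partial_tu+N_*Lu=f\quad\text{on }\Sigma,\qquad\nu\cdot a\nabla u=g\quad\text{on }\partial\Sigma,\qquad u(0)=0 .
\end{equation}
We call a pair $(a,r)$ \emph{$\eta$-fine} if
\[
\|a-a_*\|_\infty\le\eta\qquad\text{and}\qquad r(1+\|a\|_{C^2})\le\eta .
\]
We always take $\eta\le r_0$ so small that these tensors are uniformly elliptic. Constants in this section may depend on the coordinates, on $h_*$ and on the H\"older exponents. It is essential that they do not depend on $a$, $r$ or $T$.

We use the Schauder theory of oblique derivative problems \cite[Section 6.7]{GT}. A second order elliptic operator and an oblique boundary operator with smooth coefficients define a Fredholm map of index zero from $C^{2+\kappa}(\Sigma)$ to $C^\kappa(\Sigma)\times C^{1+\kappa}(\partial\Sigma)$. Any $C^2$ solution with data in this space belongs to $C^{2+\kappa}$. Rescaling the local estimates by $r$ gives, for fine pairs,
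\begin{equation}\label{schauder}
|u|_{2+\kappa;r}\le C\big(r^2|Lu|_{\kappa;r}+\|u\|_\infty\big)\qquad\text{if }\nu\cdot a\nabla u=0 .
\end{equation}

\subsection{The Model Problems}

The only information we need about the model problems is a Liouville theorem. Functions are complex-valued in this and the next subsection.

\begin{lemma}\label{liou}
Let $(D,S)$ be a model pair, let $a_0$ be a constant real symmetric positive definite tensor on $S$, and let $\lambda\ne0$ with $|\arg\lambda|\le3\pi/4$. Suppose that $\mu\in H^1_{\rm loc}(\overline D)$ and $u\in H^1_{\rm loc}(S)$ are bounded and satisfy
\begin{equation}\label{model}
\int_D\nabla\mu\cdot\nabla\phi+\lambda\int_Su\phi=0,\qquad\int_Sa_0\nabla u\cdot\nabla\phi=\int_S\mu\phi
\end{equation}
for all $\phi\in C^\infty_c(\R^n)$. Then $u=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be a real Lipschitz function with compact support. Test the first equation with $\chi^2\bar\mu$. Test the second with $\chi^2\bar u$ and conjugate it. Eliminating $\int_S\chi^2u\bar\mu$ gives
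\[
\int_D\chi^2|\nabla\mu|^2+\lambda\int_S\chi^2a_0\nabla\bar u\cdot\nabla u=-2\int_D\chi\bar\mu\,\nabla\mu\cdot\nabla\chi-2\lambda\int_S\chi u\,a_0\nabla\bar u\cdot\nabla\chi .
\]
Since $|s+\lambda s'|\ge c(s+s')$ for $s,s'\ge0$, Young's inequality yields
\begin{equation}\label{cacc2}
\int_D\chi^2|\nabla\mu|^2+\int_S\chi^2|\nabla u|^2\le C\int_D|\nabla\chi|^2|\mu|^2+C\int_S|\nabla\chi|^2|u|^2 .
\end{equation}

The problem is invariant under translations in $y\in\R^{n-2}$. After mollifying in $y$, we may assume that all $y$-derivatives of $(\mu,u)$ solve \eqref{model}. Applying \eqref{cacc2} $m$ times, we get
\[
\int_{D\cap B_R}|\nabla_y^m\mu|^2+\int_{S\cap B_R}|\nabla_y^mu|^2\le C_mR^{n-2m},\qquad R\ge1 .
\]
Take $2m>n$ and let $R\to\infty$. Then $\mu$ and $u$ are bounded polynomials in $y$, so they do not depend on $y$. This reduces the lemma to $n=2$.

For $n=2$ let $\chi=1$ for $|x|\le R$, $\chi=2-\log|x|/\log R$ for $R\le|x|\le R^2$, and $\chi=0$ elsewhere. The right side of \eqref{cacc2} is $O(1/\log R)$. Hence $\mu$ is constant, and the first equation in \eqref{model} gives $u=0$.
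\end{proof}

\subsection{The Resolvent Estimate}

Let $A:=N_*L$, regarded as an operator in $Y$ with domain $D(A):=\{u\in C^{2+\gamma}:\nu\cdot a\nabla u=0\}$.

\begin{proposition}\label{res}
There are $\eta,C>0$ with the following property. If $|\arg\lambda|\le3\pi/4$, $r=|\lambda|^{-1/3}$ and $(a,r)$ is $\eta$-fine, then $\lambda+A:D(A)\to Y$ is bijective and
\begin{equation}\label{resest}
|u|_{2+\gamma;r}\le Cr^3\|(\lambda+A)u\|_{Y_r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=(\lambda+A)u$, so that $N_*Lu=f-\lambda u$. By \eqref{schauder}, \eqref{hold} and \eqref{bdd},
\[
|u|_{2+\gamma;r}\le C\big(r^2\|Lu\|_\infty+r^3\|f\|_{Y_r}+\|u\|_\infty\big).
\]
The first term on the right can be absorbed by interpolation. This leaves
\begin{equation}\label{pre}
|u|_{2+\gamma;r}\le C\big(r^3\|f\|_{Y_r}+\|u\|_\infty\big).
\end{equation}

We claim that $\|u\|_\infty\le Cr^3\|f\|_{Y_r}$ if $\eta$ is small. Otherwise there are $\eta_j\to0$, corresponding $a_j,\lambda_j,r_j,u_j,f_j$, and points $x_j\to x_\infty$ in $\Gamma_*$, with
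\[
\|u_j\|_\infty=|u_j(x_j)|=1,\qquad r_j^3\|f_j\|_{Y_{r_j}}\to0 .
\]
By \eqref{pre}, $|u_j|_{2+\gamma;r_j}$ is bounded. Let $\mu_j$ be the harmonic extension of $r_j^2L_ju_j$. For all $C^1$ test functions $\phi$,
\begin{equation}\label{weakj}
\int_\Omega\nabla\mu_j\cdot\nabla\phi+r_j^2\lambda_j\int_\Sigma u_j\phi=r_j^2\langle f_j,\phi\rangle,\qquad r_j^2\int_\Sigma a_j\nabla u_j\cdot\nabla\phi=\int_\Sigma\mu_j\phi .
\end{equation}
For fixed $R\ge1$ we have $r_j^2\|f_j\|_{x_j,Rr_j}=o(r_j^{n/2-1})$. Hence \eqref{cacc} gives $\|\mu_j\|_\infty\le C$ and $\|\nabla\mu_j\|_{L_2(\Omega_{Rr_j}(x_j))}\le C_Rr_j^{n/2-1}$.

Apply the flattening chart at $x_\infty$ and pass to a subsequence. If the distance from $x_j$ to the edge of $S$ is $O(r_j)$, move the origin to the nearest point of the edge. Otherwise this distance divided by $r_j$ tends to infinity, or there is no edge, and we move the origin to $x_j$. Now dilate by $1/r_j$. In both cases the rescaled domain and interface agree, on any given ball and for large $j$, with a fixed model pair.

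The rescaled $u_j$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly and weakly in $H^1_{\rm loc}$ to a bounded function $u\not\equiv0$. The rescaled $\mu_j$ converge weakly in $H^1_{\rm loc}$ to a bounded function $\mu$, and $r_j^3\lambda_j$ converges to a point of the unit circle. Since $a_*$, $\nabla h_*$ and the differential of the chart are continuous, all transformed coefficients converge locally uniformly to constants. In the bulk integral the limit is the identity matrix.

Divide \eqref{weakj} by $r_j^{n-2}$ and $r_j^{n-1}$, respectively, and let $j\to\infty$. The term with $f_j$ disappears. We obtain \eqref{model}, after absorbing the constant limit density of $\sigma$ into $\lambda$ and $a_0$. This contradicts Lemma \ref{liou}, and \eqref{resest} follows.

The operators $L:D(A)\to C^\gamma$ and $N_*:C^\gamma\to Y$ are Fredholm of index zero, the latter by Lemma \ref{DN}. The embedding $D(A)\to Y$ is compact by \eqref{bdd}. Thus the injective operator $\lambda+A$ is bijective.
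\end{proof}

By \eqref{resest} and \eqref{mono},
\[
\|Au\|_Y\le Cr^{-2-\gamma}|u|_{2+\gamma;r}\le C\|(\lambda+A)u\|_Y .
\]
Therefore $\|\lambda(\lambda+A)^{-1}\|_{\mathcal L(Y)}\le C$ for large $\lambda$ in the sector. So $-A$ is sectorial in the sense of \cite{Lun}, where the domain need not be dense, and it generates an analytic semigroup $e^{-\tau A}$.

\begin{lemma}\label{semi}
Let $\gamma<\kappa<1$ and $R=\tau^{1/3}$, and let $(a,R)$ be $\eta$-fine. Then
\[
|e^{-\tau A}f|_{2+\kappa;R}+\tau|\partial_\tau e^{-\tau A}f|_{2+\gamma;R}\le C\|f\|_{Y_R}.
\]
\end{lemma}

\begin{proof}
Write $v:=e^{-\tau A}f=\frac1{2\pi i}\int e^{\lambda\tau}(\lambda+A)^{-1}f\,d\lambda$, integrating over the boundary of $\{|\lambda|\ge1/\tau,\ |\arg\lambda|\le3\pi/4\}$. On this contour $r=|\lambda|^{-1/3}\le R$. By \eqref{resest} and \eqref{mono},
\[
|(\lambda+A)^{-1}f|_{2+\gamma;R}\le C(R/r)^{2+\gamma}\,r^3\,(R/r)^{1-\gamma}\|f\|_{Y_R}=C\tau\|f\|_{Y_R}.
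\]
This proves the assertion with $\gamma$ in place of $\kappa$. Since $N_*Lv=-\partial_\tau v$, estimates \eqref{hold} and \eqref{bdd} give
\[
|Lv|_{\kappa;R}\le C\big(\|Lv\|_\infty+R\|\partial_\tau v\|_\infty\big)\le CR^{-2}\|f\|_{Y_R}.
\]
Now apply \eqref{schauder}.
\end{proof}

\subsection{The Evolution Problem}

\begin{theorem}\label{maxreg}
There are $\eta,C>0$ with the following property. If $(a,T^{1/3})$ is $\eta$-fine, then for all $f\in\FF$ and $g\in\GG_\partial$ problem \eqref{lin} has a unique solution $u=:\mathcal S(f,g)$ in $\EE\cap C^1((0,T];H^{-1/2})$. It satisfies
\[
\|u\|_\EE\le C\big(\|f\|_\FF+\|g\|_{\GG_\partial}\big).
\]
\end{theorem}

\begin{proof}
If $f=g=0$, then $u$ has mean value zero and
\[
\frac d{dt}\langle u,N_*^{-1}u\rangle=-2\int_\Sigma a\nabla u\cdot\nabla u\le0 .
\]
Since $u(t)\to0$ uniformly as $t\to0$, uniqueness follows.

For existence, apply Lemma \ref{lift} to $-g/(\nu\cdot a\nu)$. This gives $w\in\EE$ with $\nu\cdot a\nabla w=g$ and $\partial_tw\in\FF$. By \eqref{Nscale} also $N_*Lw\in\FF$, and all these norms are at most $C\|g\|_{\GG_\partial}$. We may therefore assume that $g=0$ and $\|f\|_\FF=1$.

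Fix $1/2<\gamma'<\gamma<\kappa<1$. Choose $\eta$ so that Proposition \ref{res} holds for both $\gamma$ and $\gamma'$. The two semigroups agree on $Y$. By Section \ref{s22}, $f$ is continuous and integrable with values in $Y^{\gamma'}$, so we can define
\[
u(t):=\int_0^te^{-\tau A}f(t-\tau)\,d\tau .
\]
By \eqref{mono},
\[
\|f(t-\tau)\|_{Y_{\tau^{1/3}}}\le m_t(\tau):=(t-\tau)^{-2/3}(t/\tau)^{(1-\gamma)/3}.
\]
We now use Lemma \ref{semi} three times. First, for $j\le2$,
\[
\|\nabla^ju(t)\|_\infty\le C\int_0^t\tau^{-j/3}m_t(\tau)\,d\tau\le Ct^{(1-j)/3}.
\]
Second, let $p,p'\in\Sigma$ have distance $\ell\le t^{1/3}$. Splitting the integral at $\ell^3/2$ and $t/2$, and using $0<\gamma<\kappa$, we get
\[
|\nabla^2u(t,p)-\nabla^2u(t,p')|\le C\int_0^t\tau^{-2/3}\min\{1,\ell^3/\tau\}^{\kappa/3}m_t(\tau)\,d\tau\le Ct^{-\beta}\ell^\gamma .
\]
Third, for $j\le1$ and $0<s\le t$ with $t+s\le T$,
\begin{align*}
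\|\nabla^j(u(t+s)-u(t))\|_\infty&\le C\int_0^t\tau^{-j/3}\min\{1,s/\tau\}m_t(\tau)\,d\tau+C\int_0^s\tau^{-j/3}m_{t+s}(\tau)\,d\tau\\
&\le Ct^{(1-j)/3}(s/t)^\beta .
\end{align*}
Together these estimates say that $\|u\|_\EE\le C$.

The integral defining $u(t)$ converges in $C^2$, so $\nu\cdot a\nabla u=0$. A mild solution with integrable right side satisfies $u(t)+A\int_0^tu=\int_0^tf$, see \cite[Proposition 4.1.5]{Lun}. We apply this in $Y^{\gamma'}$. As $u$ is continuous on $(0,T]$ and integrable with values in $C^{2+\gamma'}$, we may differentiate the identity. Thus $u\in C^1((0,T];Y^{\gamma'})$, and $u$ solves \eqref{lin}.
\end{proof}

\section{Nonlinear Well-Posedness}\label{s5}

We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $\alpha:\W\to(0,\pi)$ be smooth, and let $\Gamma_0$ be an admissible interface of class $C^1$. Then \eqref{ms} has a unique maximal classical solution $\Gamma(t)$, $0<t<T_+$, with initial value $\Gamma_0$. It has the following properties.
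\begin{enumerate}\itemsep0pt
\item For $t>0$, its height functions are $C^\infty$ in time with values in $C^{2+\gamma}(\Sigma)$, and $\Gamma(t)$ is of class $C^{2+\kappa}$ up to the boundary for every $\kappa<1$.
\item If $T_+<\infty$, then no sequence $\Gamma(t_j)$ with $t_j\to T_+$ converges in $C^1$ to an interface.
\end{enumerate}
\end{theorem}

The dependence on the initial value is described by the next proposition, from which we derive the theorem. Its initial values need not be $C^1$ or admissible.

\begin{proposition}\label{local}
Let $h_*\in C^1(\Sigma)$ be admissible. There is $\varepsilon_0>0$ such that for each $\varepsilon\in(0,\varepsilon_0]$ there are $\delta,T_0>0$ with the following property. If $\|h_0-h_*\|_{W^1_\infty}<\delta$ and $0<T\le T_0$, then \eqref{eq} has exactly one solution $h\in C^1((0,T];H^{-1/2})$ with
\[
\|h-\cR h_0\|_{\EE(T)}\le\varepsilon .
\]
It satisfies $h\in C^\infty((0,T];C^{2+\gamma})$ and $\|h(t)-h_0\|_\infty\le Ct^{1/3}$. The map $h_0\mapsto h$ is smooth and Lipschitz continuous from $W^1_\infty$ to $\XX$.
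\end{proposition}

\begin{proof}
\emph{Step 1: Setting.} Let $\delta>0$ be small. Choose a smooth $k$ with $\|k-h_*\|_{C^1}\le\delta$, and put $a:=e_{\xi\xi}(\cdot,k,\nabla k)$. Constants $C_k$ may depend on $k$, whereas constants $C$ are independent of $k$, $\delta$, $\varepsilon$ and $T$. We take $T_0$ so small that $(a,T_0^{1/3})$ is $\eta$-fine and that $C_kT_0^{1/3}\le\delta$ for the finitely many constants $C_k$ below. Then \eqref{small}, \eqref{bdd} and Lemma \ref{moll}, applied to $h_0-k$ and to $k$, give
\begin{equation}\label{approx}
\|k\|_\XX\le C,\qquad\|\cR h_0-k\|_\XX+\|\partial_t\cR h_0\|_\FF\le C\delta .
\end{equation}

Let $\mathcal A(h):=N(h)K(h)$. For a vector field $F$ and a function $F_0$ in $\GG$ we have
\[
|\div F(t)+F_0(t)|_{\gamma;t^{1/3}}\le Ct^{-1/3}\big(\|F\|_\GG+\|F_0\|_\GG\big).
\]
We combine this with \eqref{Nscale} and with the smoothness of compositions in $\GG$. It follows that $(\mathcal A,B)$ is a smooth map into $\FF\times\GG_\partial$ on a ball around $k$ in $\XX$. The radius of this ball and the bounds for the first two derivatives do not depend on $k$ or $T$. The continuity in time required in $\FF$ holds because $K(h)$ is continuous with values in $C^{\gamma'}\subset H^{1/2}$, $1/2<\gamma'<\gamma$.

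Since $B(h_*)=0$, we have $\|B(k)\|_\infty\le C\delta$. Hence
\begin{equation}\label{atk}
\|\mathcal A(k)\|_\FF+\|B(k)\|_{\GG_\partial}\le C\delta+C_kT^{1/3}\le C\delta .
\end{equation}
The operators $K'(k)-L$ and $B'(k)-\nu\cdot a\nabla$ are multiplications by smooth functions, and
\[
\mathcal A'(k)u-N_*Lu=(N(k)-N_*)Lu+N(k)(K'(k)-L)u+(N'(k)u)K(k).
\]
By Lemma \ref{DN} and \eqref{small} we therefore obtain
\begin{equation}\label{datk}
\|\mathcal A'(k)u-N_*Lu\|_\FF+\|B'(k)u-\nu\cdot a\nabla u\|_{\GG_\partial}\le(C\delta+C_kT^{1/3})\|u\|_\EE\le C\delta\|u\|_\EE .
\end{equation}

\emph{Step 2: Contraction.} We include a parameter $\varsigma$ with $|\varsigma-1|<\delta$, and solve $\partial_th+\varsigma\mathcal A(h)=0$, $B(h)=0$. Write $h=\cR h_0+u$ with $u\in\EE$. By Theorem \ref{maxreg} the problem is equivalent to
\[
u=\mathcal T(u):=\mathcal S\big(N_*Lu-\varsigma\mathcal A(h)-\partial_t\cR h_0,\ \nu\cdot a\nabla u-B(h)\big).
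\]
Estimates \eqref{approx}--\eqref{datk} and the bound on the second derivatives give
\[
\|\mathcal T(0)\|_\EE\le C\delta,\qquad\|\mathcal T'(u)\|_{\mathcal L(\EE)}\le C(\delta+\varepsilon)\quad\text{for }\|u\|_\EE\le\varepsilon .
\]
Choose first $\varepsilon_0$ small, then $\delta$ small compared with $\varepsilon$, and then $k$ and $T_0$ as in Step 1. Then $\mathcal T$ is a $1/2$-contraction of the closed $\varepsilon$-ball, and its fixed point has norm at most $C\delta$. By the implicit function theorem the fixed point is a smooth function of $(h_0,\varsigma)$ with bounded first derivative. For $\varsigma=1$ this proves everything except the regularity in time.

\emph{Step 3: Regularity in time.} We use Angenent's parameter trick \cite{Ang}. Let $h$ be the solution on $(0,T_0]$ for $\varsigma=1$. Then $h(\varsigma\,\cdot)$ solves the problem with parameter $\varsigma$. By Lemma \ref{moll},
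\[
\|h(\varsigma\,\cdot)-\cR h_0\|_{\EE(T_0/2)}\le C\|h-\cR h_0\|_{\EE(T_0)}+C|\varsigma-1|\le C\delta\le\varepsilon .
\]
So $h(\varsigma\,\cdot)$ is the solution found in Step 2. Hence $\varsigma\mapsto h(\varsigma t)\in C^{2+\gamma}$ is smooth for each $t\le T_0/2$. It remains to replace $T_0$ by $T_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Write $\Gamma_0=\Gamma_{h_0}$ by Lemma \ref{coord}, and apply Proposition \ref{local} with $h_*=h_0$ and $\varepsilon=\varepsilon_0$. For a short time the solution coincides with the one belonging to any smaller $\varepsilon$. Thus $\|h-\cR h_0\|_{\EE(T)}\to0$ as $T\to0$. By Lemma \ref{moll}, $h(t)\to h_0$ in $C^1$.

\emph{Uniqueness from positive times.} Let $\tilde h$ be any classical solution and let $s>0$. Near time $s$ the function $N(\tilde h)K(\tilde h)=-\partial_t\tilde h$ is bounded. Lemma \ref{DN}, with base point $\tilde h(s)$, shows that $K(\tilde h)$ is bounded in $C^\gamma$ there. By Lemma \ref{reg}, $\tilde h$ is bounded in $C^{2+\gamma}$. Interpolating with the Lipschitz continuity in time, we find that $\nabla\tilde h$ is H\"older continuous in time with exponent $(1+\gamma)/(2+\gamma)>\beta$. Together with Lemma \ref{moll}, this gives
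\begin{equation}\label{restart}
\|\tilde h(s+\cdot)-\cR\tilde h(s)\|_{\EE(T)}\to0\qquad\text{as }T\to0 .
\end{equation}
By Proposition \ref{local}, two classical solutions that agree at time $s$ agree shortly afterwards. By continuation they agree as long as both exist. It also follows from \eqref{restart} that $\tilde h(s+\cdot)$ is the solution of Proposition \ref{local} with initial value $\tilde h(s)$, for any base point whose $\delta$-ball contains $\tilde h(s)$.

\emph{Uniqueness from time zero.} Suppose that $\tilde h(s)\to h_0$ in $C^1$ as $s\to0$. For small $s$ the last statement applies with base point $h_0$. Letting $s\to0$ and using the continuous dependence on the initial value, we get $\tilde h=h$ for small times. A unique maximal solution therefore exists.

\emph{Properties.} To obtain smoothness in time near $t_0>0$, use the base point $h(t_0)$ and restart at a slightly earlier time. Since $N(h)K(h)$ is bounded, \eqref{hold} with base point $h(t_0)$ gives $K(h(t_0))\in C^\kappa$ for all $\kappa<1$. Lemma \ref{reg} then gives $h(t_0)\in C^{2+\kappa}$.

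Finally, suppose that $T_+<\infty$ and that $\Gamma(t_j)$ converges in $C^1$ to an interface as $t_j\to T_+$. The limit is admissible. Taking it as base point, we can continue the solution from $t_j$ for a time independent of $j$. This contradicts maximality.
\end{proof}

\begin{remark}
Admissibility is necessary and sufficient for an interface to be the initial value of a classical solution. Proposition \ref{local} goes beyond this class, but only by small Lipschitz perturbations, and uniqueness is then asserted only in the stated ball. We do not treat large corners or a large mismatch of the initial angle. The initial values in \cite{ARW} are $C^2$ and are covered by Theorem \ref{main}, although the solution class there is an $L_p$--$L_q$ class and differs from Definition \ref{classical}.
\end{remark}

The spatial regularity in Theorem \ref{main} cannot be improved. A logarithmic term proportional to the speed of the contact point was also found for planar Stokes flow with a small contact angle in \cite{GKLMS}.

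\begin{theorem}\label{sharp}
Let $\Gamma(t)$ be a classical solution. Fix $t>0$ and $x_0\in\partial\Gamma(t)$, and let $d(x):=\dist(x,\partial\Gamma(t))$. Then, as $x\to x_0$ in $\Gamma(t)$,
\[
H(x)=H(x_0)+\frac{\cos^2\alpha(x_0)}{\pi}\,V(x_0)\,d(x)\log d(x)+O(|x-x_0|).
\]
In particular, if $\alpha(x_0)\ne\pi/2$ and $V(x_0)\ne0$, then $\Gamma(t)$ is not of class $C^{2,1}$ near $x_0$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $V$ is Lipschitz on $\Gamma(t)$. In a $C^2$ flattening chart at $x_0$, with $\theta=\alpha(x_0)$ and $V_0=V(x_0)$, equation \eqref{weak} reads
\[
\int_D\mathsf A\nabla\mu\cdot\nabla\phi+\int_S\tilde V\phi=0,\qquad|\mathsf A-I|+|\tilde V-V_0|\le C|x| .
\]
Lemma \ref{morrey} with $\kappa=1/2$ gives $\|\nabla\mu\|_{L_2(D\cap B_s(x))}\le Cs^{(n-1)/2}$ for small $s$ and for $x\in S$ near $0$.

Let $x'=(x_1,x_2)$ and $m_\pm=(\cos\theta,\pm\sin\theta)$, and define
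\[
\mu_0(x):=\frac1{2\pi}\sum_\pm\int_0^1\log|x'-sm_\pm|\,ds .
\]
This function is even in $x_2$, and $\int_D\nabla\mu_0\cdot\nabla\phi+\int_S\phi=0$ for $\phi$ supported in $B_1$. For a unit vector $m$, direct integration gives
\[
\int_0^1\log|x'-sm|\,ds=-1+(x'\cdot m)\log|x'|+O(|x'|).
\]
Hence on $S$,
\begin{equation}\label{mu0}
\mu_0(x)-\mu_0(0)=\pi^{-1}\cos^2\theta\,|x'|\log|x'|+O(|x'|).
\end{equation}

The difference $z:=\mu-V_0\mu_0$ satisfies
\[
\int_D\nabla z\cdot\nabla\phi=\langle f,\phi\rangle:=\int_D(I-\mathsf A)\nabla\mu\cdot\nabla\phi-\int_S(\tilde V-V_0)\phi .
\]
Here $\|f\|_{x,s}\le C(|x|+s)s^{(n-1)/2}$ for $x\in S$. Put $\Phi(\rho):=\rho^{-n/2}\|\nabla z\|_{L_2(D\cap B_\rho)}$. Let $z_1$ minimize the Dirichlet integral in $D\cap B_\rho$ with $z_1=z$ on $D\cap\partial B_\rho$. Then, in $L_2(D\cap B_\rho)$,
\[
\|\nabla z_1\|\le\|\nabla z\|,\qquad\|\nabla(z-z_1)\|\le C\rho^{(n+1)/2}.
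\]
The even extension of $z_1$ is harmonic, so the averages of $|\nabla z_1|^2$ over concentric balls increase with the radius. Therefore $\Phi(\rho/2)\le\Phi(\rho)+C\rho^{1/2}$, and $\Phi$ is bounded.

Now apply Lemma \ref{morrey} to $z$ in $B_R$, with $R=8|x|$, $\kappa=1/2$ and $M=CR$. It gives $|z(x)-z(0)|\le CR^{1/2}|x|^{1/2}\le C|x|$ on $S$. Since $|x'|=d(x)(1+O(|x|))$ on $S$, the assertion follows from \eqref{mu0}.
\end{proof}

Solutions with moving contact points exist for every angle, see Remark \ref{moving}.

\section{Convergence to Equilibria}\label{s6}

By \eqref{energy}, the equilibria are the admissible $C^2$ interfaces on which $H$ equals a single constant. They are smooth by elliptic regularity. Let $\Sigma$ be an equilibrium. We take it as reference surface, with base point $h_*=0$.

We speak of the \emph{analytic case} if $\W$ and $\alpha$ are real analytic near $\partial\Sigma$. In this case we choose the coordinates as follows. Let $d_\W$ be the signed distance to the wall. Let $\chi\in C^\infty(\Sigma;[0,1])$ equal $1$ near $\partial\Sigma$ and be supported in a small neighbourhood of it. Let $w\mapsto X(p,w)$ be the integral curve through $p$ of the field
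\[
x\mapsto n_\Sigma(p)-\chi(p)\big(n_\Sigma(p)\cdot\nabla d_\W(x)\big)\nabla d_\W(x),
\]
and normalize $w$ as in Lemma \ref{coord}. Then $X$ extends holomorphically in $w$, and $e,b$ extend holomorphically in $(w,\xi)$ near $0$, smoothly in $p$. Hence $E$, $K$ and $B$ are analytic maps near $0\in C^{2+\gamma}$.

Write $\bar h$ for the mean value of $h$ over $\Sigma$, and let $H^1_{(0)}$ consist of the functions in $H^1(\Sigma)$ with mean value zero. The volume constraint is $\bar h=0$, which is linear. So $Q:=E''(0)$, restricted to $H^1_{(0)}$, is the second variation of the energy at fixed volume. Its null space
\[
\cK:=\{\psi\in H^1_{(0)}:Q(\psi,\cdot)=0\text{ on }H^1_{(0)}\}
\]
has finite dimension and consists of smooth functions.

In analogy with \cite{PSZ}, we call $\Sigma$ \emph{normally stable} if $Q\ge0$ on $H^1_{(0)}$ and the set of equilibria contains a $C^1$ submanifold of $C^{2+\gamma}$ through $0$ of dimension $1+\dim\cK$. By Lemma \ref{LS} below, this holds in particular if $Q$ is positive definite on $H^1_{(0)}$.

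For $h_0$ small in $W^1_\infty$ we consider the solution of Proposition \ref{local}, continued by Theorem \ref{main}. We call $\Sigma$ \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property: whenever $\|h_0\|_{W^1_\infty}<\delta$ and $\bar h_0=0$, the solution exists for all $t>0$ and satisfies $\|h(t)\|_{W^1_\infty}<\varepsilon$.

\begin{theorem}\label{stab}
Let $\Sigma$ be an equilibrium.
\begin{enumerate}\itemsep0pt
\item If $\Sigma$ is normally stable, then it is stable, even without the restriction $\bar h_0=0$. Each solution with $\|h_0\|_{W^1_\infty}$ small converges exponentially in $C^{2+\gamma}$ to an equilibrium with the same phase volumes.
\item If $Q(\psi,\psi)<0$ for some $\psi\in H^1_{(0)}$, then $\Sigma$ is not stable.
\item In the analytic case, $\Sigma$ is stable if and only if $E(h)\ge E(0)$ for all small $h\in W^1_\infty$ with $\bar h=0$. If so, each solution with $\bar h_0=0$ and $\|h_0\|_{W^1_\infty}$ small converges in $C^{2+\gamma}$ to an equilibrium.
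\end{enumerate}
\end{theorem}

For analytic gradient systems in finite dimensions, the equivalence in part 3 is due to Absil and Kurdyka \cite{AK}. We begin with a Lyapunov--Schmidt reduction. Let $\Pi$ be the $L_2$-orthogonal projection onto $\cK_1:=\cK\oplus\R$, and put $\mathcal D(h):=\|K(h)-\overline{K(h)}\|_{L_2(\Sigma)}$.

\begin{lemma}\label{LS}
Let $Q\ge0$ on $H^1_{(0)}$. For small $\zeta\in\cK_1$ there is a unique small $\Psi(\zeta)\in C^{2+\gamma}$ with
\[
K(\Psi(\zeta))\in\cK_1,\qquad B(\Psi(\zeta))=0,\qquad\Pi\Psi(\zeta)=\zeta .
\]
The maps $\Psi$ and $\mathcal E:=E\circ\Psi$ are smooth, and they are analytic in the analytic case. For $h$ small in $W^1_\infty$ we have $E(h)\ge\mathcal E(\Pi h)$. If in addition $h\in C^2$ and $B(h)=0$, then
\begin{equation}\label{red}
E(h)-\mathcal E(\Pi h)+|\nabla_\cK\mathcal E(\Pi h)|^2\le C\mathcal D(h)^2 ,
\end{equation}
where $\nabla_\cK$ is the gradient in the directions of $\cK$.
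\end{lemma}

\begin{proof}
The form $Q$ is positive definite on $\cK_1^\perp$. By G\aa rding's inequality and compactness it is $H^1$-coercive there. Hence the derivative of $h\mapsto((I-\Pi)K(h),B(h),\Pi h)$ at $0$ is injective. It has index zero, so the inverse function theorem yields $\Psi$.

Let $\zeta=\Pi h$ and $u=h-\Psi(\zeta)$. Then $u\in\cK_1^\perp$, and so $E'(\Psi(\zeta))u=0$. As a form on $H^1$, the Hessian $E''(v)$ differs from $Q$ by $O(\|v\|_{W^1_\infty})$. Taylor's formula gives
\[
c\|u\|_{H^1}^2\le E(h)-\mathcal E(\zeta)\le C\|u\|_{H^1}^2,\qquad c\|u\|_{H^1}^2\le E'(h)u .
\]
If $h\in C^2$ and $B(h)=0$, then $|E'(h)\psi|\le\mathcal D(h)\|\psi\|_{L_2}$ for $\psi\in H^1_{(0)}$. Thus $\|u\|_{H^1}\le C\mathcal D(h)$. For $\psi\in\cK$ we have $\Pi\Psi'(\zeta)\psi=\psi$, and therefore
\begin{equation}\label{grad}
\mathcal E'(\zeta)\psi=\int_\Sigma K(\Psi(\zeta))\psi=E'(\Psi(\zeta))\psi=E'(h)\psi+O(\|u\|_{H^1}\|\psi\|_{H^1}).
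\end{equation}
This proves \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Proposition \ref{local} there are $T,\delta_0,C_0>0$ such that
\begin{equation}\label{lip}
\sup_{t\le T}\|h(t)-h'(t)\|_{W^1_\infty}+\|h(T)-h'(T)\|_{C^{2+\gamma}}\le C_0\|h_0-h_0'\|_{W^1_\infty}
\end{equation}
for any two solutions $h,h'$ with initial values in the $\delta_0$-ball of $W^1_\infty$. We may take $h'=0$. By \eqref{restart} we may also restart at any time at which the solutions lie in this ball.

\emph{Step 1: A gradient inequality.} Suppose that $\Sigma$ is normally stable. Each small equilibrium $h$ equals $\Psi(\Pi h)$. So $\Pi$ is injective on the manifold of equilibria near $0$, and by invariance of domain its image is a neighbourhood of $0$ in $\cK_1$. Thus all $\Psi(\zeta)$ with $\zeta$ small are equilibria. By \eqref{grad}, $\nabla_\cK\mathcal E=0$, so that $\mathcal E(\Pi h)=\mathcal E(\bar h)$. With $\vartheta=1/2$, estimate \eqref{red} now gives
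\begin{equation}\label{loj}
|E(h)-\mathcal E(\bar h)|^{1-\vartheta}\le C\mathcal D(h)
\end{equation}
for all admissible $h\in C^2$ that are small in $W^1_\infty$. Moreover $E(h)\ge\mathcal E(\bar h)$.

Suppose instead that we are in the analytic case and that $Q\ge0$ on $H^1_{(0)}$. The \L ojasiewicz inequality for analytic functions \cite{Loj} provides $\vartheta\in(0,1/2]$ with $|\mathcal E(\zeta)-\mathcal E(0)|^{1-\vartheta}\le C|\nabla_\cK\mathcal E(\zeta)|$ for small $\zeta\in\cK$. Together with \eqref{red}, this gives \eqref{loj} under the additional condition $\bar h=0$. Note that $\mathcal E(0)=E(0)$.

\emph{Step 2: Stability and convergence.} We prove part 1 and the sufficiency in part 3 together. In the latter case, minimality implies $Q\ge0$ on $H^1_{(0)}$. Fix a small $\varepsilon<\delta_0$ and put $\mathsf e(t):=E(h(t))-\mathcal E(\bar h_0)$. The mean value of $h$ is conserved. So, as long as $\|h(t)\|_{W^1_\infty}\le\varepsilon$, the solution can be continued, $\mathsf e\ge0$, and \eqref{loj} holds. By \eqref{weak} and the trace and Poincar\'e inequalities,
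\[
\mathcal D(h)+\|\partial_th\|_{H^{-1/2}}\le C\|\nabla\mu\|_{L_2}.
\]
With \eqref{energy} and \eqref{loj} we obtain $-\frac d{dt}\mathsf e^\vartheta\ge c\|\partial_th\|_{H^{-1/2}}$ while $\mathsf e>0$. If $\mathsf e$ vanishes, the solution is stationary from then on. In either case,
\begin{equation}\label{length}
\|h(t)-h(s)\|_{H^{-1/2}}\le C\big(\mathsf e(s)^\vartheta-\mathsf e(t)^\vartheta\big),\qquad 0<s\le t .
\end{equation}

Suppose that $\|h\|_{W^1_\infty}$ first reaches $\varepsilon$ at time $t_1$. If $h_0$ is small, \eqref{lip} shows that $t_1>T$ and that $\|h(t_1)\|_{C^{2+\gamma}}\le C_0\varepsilon$. Ehrling's lemma and \eqref{length} give
\[
\varepsilon\le\frac\varepsilon2+C\|h(t_1)\|_{H^{-1/2}}\le\frac\varepsilon2+C\big(\|h(T)\|_\infty+\mathsf e(T)^\vartheta\big).
\]
This is impossible for small $h_0$. Hence the solution is global and $\Sigma$ is stable.

The solution is bounded in $C^{2+\gamma}$ for $t\ge T$, and it converges in $H^{-1/2}$ by \eqref{length}. So it converges in $C^2$ to some $h_\infty$. As $\mathcal D(h)^2$ is integrable in time, $h_\infty$ is an equilibrium. By \eqref{lip} and Ehrling's lemma,
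\[
\|h(t+T)-h_\infty\|_{C^{2+\gamma}}\le\tfrac12\|h(t)-h_\infty\|_{C^{2+\gamma}}+C\|h(t)-h_\infty\|_{H^{-1/2}} .
\]
This gives convergence in $C^{2+\gamma}$. If $\vartheta=1/2$, then $\mathsf e'\le-c\,\mathsf e$. By \eqref{length} and the last inequality, the convergence is then exponential.

\emph{Step 3: Proof of part 2.} By G\aa rding's inequality and compactness, the quotient $Q(\psi,\psi)/\langle\psi,N_*^{-1}\psi\rangle$ attains a minimum $\Lambda<0$ on $H^1_{(0)}\setminus\{0\}$. A minimizer is a weak solution of
\[
K'(0)\psi=\Lambda N_*^{-1}\psi+\text{const},\qquad B'(0)\psi=0 .
\]
On functions of mean value zero, $N_*^{-1}$ is bounded in $L_2$, and in $L_\infty$ by Lemma \ref{DN}. Hence it is bounded in $L_q$ for $2\le q\le\infty$. A bootstrap with $W^2_q$ estimates shows that $\psi$ is bounded. Then $N_*^{-1}\psi\in C^\gamma$, and so $\psi\in C^{2+\gamma}$.

Since $N(h)$ annihilates the constant $K(0)$, the function $e^{-\Lambda t}\psi$ solves the linearization of \eqref{eq} at $0$. Also $e^{-\Lambda t}\psi-\cR\psi\in\EE$. The linearized fixed point equation in the proof of Proposition \ref{local} has only one solution in $\EE$. Consequently the smooth map $h_0\mapsto h(T)$, acting on small Lipschitz functions of mean value zero, has a derivative at $0$ with the eigenvalue $e^{-\Lambda T}>1$. A fixed point of a $C^2$ map on a Banach space is unstable if the derivative there has spectral radius greater than one \cite[Theorem 5.1.5]{Hen}. This proves part 2.

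\emph{Step 4: Necessity in part 3.} Suppose that $\Sigma$ is stable but is not a local minimizer. By part 2, $Q\ge0$ on $H^1_{(0)}$. Since $E(h)\ge\mathcal E(\Pi h)$, there are arbitrarily small $\zeta\in\cK$ with $\mathcal E(\zeta)<E(0)$. The solution with the admissible initial value $\Psi(\zeta)$ stays small and has energy at most $\mathcal E(\zeta)$. By \eqref{loj}, $\mathcal D(h(t))$ is bounded below by a positive constant. Then \eqref{energy} gives $E(h(t))\to-\infty$, which is impossible.
\end{proof}

For $\alpha=\pi/2$ and flat $\Sigma$, the next statement is the situation considered in \cite[Section 6]{ARW}.

\begin{corollary}\label{cyl}
Let $\Omega=G\times(L_1,L_2)$, where $G\subset\R^{n-1}$ is a smooth bounded domain, and let $\alpha$ be independent of $x_n$. Every equilibrium that is the graph of a function $\varphi\in C^\infty(\overline G)$ is stable. A solution starting close to it in $W^1_\infty$ converges exponentially to the vertical translate with the same phase volumes.
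\end{corollary}

\begin{proof}
Put $\omega:=(1+|\nabla\varphi|^2)^{1/2}$ and use the coordinates $X(p,w)=p+w\,\omega(p)e_n$. Up to an affine function of $h$, the energy is $\int_G(1+|\nabla(\varphi+\omega h)|^2)^{1/2}$. Thus $Q(\psi,\psi)\ge c\int_G|\nabla(\omega\psi)|^2$, and $Q$ is positive definite on $H^1_{(0)}$. By Lemma \ref{LS} there is exactly one small equilibrium for each small mean value, and it must be a vertical translate. Now apply Theorem \ref{stab}.
\end{proof}

\begin{remark}\label{moving}
If $G$ is a ball and the cylinder is tall enough, there is such an equilibrium for every constant $\alpha\in(0,\pi)$, namely a spherical cap or a flat disc. Take a small $h_0$ with $\bar h_0=0$ that does not vanish identically on $\partial\Sigma$. The solution converges to $0$, so its contact line moves. Hence the loss of regularity in Theorem \ref{sharp} occurs for every $\alpha\ne\pi/2$ and every $n\ge2$.
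\end{remark}

\appendix

\section{Elliptic Estimates in Morrey Spaces}\label{aA}

The next lemma is proved by Campanato's method. It is local, and it holds equally for a model pair in place of $(\Omega,\Gamma_*)$.

\begin{lemma}\label{morrey}
Let $x\in\Gamma_*$, $0<R\le r_0$ and $z\in H^1(\Omega_R(x))$. Consider one of the following two cases.
\begin{itemize}\itemsep0pt
\item[\rm(N)] $0<\kappa<1$, and all $\phi\in H^1(\Omega)$ are test functions.
\item[\rm(D)] $0<\kappa<\gamma_*$, and both $z$ and the test functions vanish on $\Gamma_*$.
\end{itemize}
Suppose that $|\int_\Omega\nabla z\cdot\nabla\phi|\le Ms^{n/2-1+\kappa}\|\nabla\phi\|_{L_2}$ for every test function $\phi$ that vanishes outside a ball $B_s(y)\subset B_R(x)$ with $y\in\Gamma_*$. Then
\[
\sup_{\rho\le R}\rho^{1-\kappa-n/2}\|\nabla z\|_{L_2(\Omega_\rho(x))}+[z]_{\kappa;\,\Gamma_*\cap B_{R/4}(x)}\le C\big(M+R^{1-\kappa-n/2}\|\nabla z\|_{L_2(\Omega_R(x))}\big).
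\]
\end{lemma}

\begin{proof}
Let $\lambda_0:=1$ in case (N) and $\lambda_0:=\gamma_*$ in case (D). We first consider a model pair belonging to a point of $\Gamma_*$, and a function $z_1$ that satisfies the hypothesis with $M=0$ in $D\cap B_s$. We claim that
\begin{equation}\label{decay}
\|\nabla z_1\|_{L_2(D\cap B_\rho)}\le(\rho/s)^{n/2-1+\lambda_0}\|\nabla z_1\|_{L_2(D\cap B_s)},\qquad\rho\le s .
\end{equation}
In case (N), and in case (D) for the interior model, this follows from even or odd reflection and the subharmonicity of $|\nabla z_1|^2$.

In the remaining case we treat the two wedges separately. In a wedge of opening $\theta$, expand $z_1=\sum c_j|x|^{\lambda_j}\psi_j(x/|x|)$. Here the $\psi_j$ are the eigenfunctions of the mixed problem on the spherical cross-section, and $\lambda_1\le\lambda_2\le\dots$. The terms are orthogonal for the Dirichlet integral on every ball $B_\rho$. Let $\varphi$ be the polar angle of $x'=(x_1,x_2)$, measured from $S$. Then $|x'|^{\pi/(2\theta)}\sin(\pi\varphi/(2\theta))$ is a positive homogeneous solution of locally finite energy. So it belongs to the first eigenfunction, and $\lambda_1=\pi/(2\theta)\ge\gamma_*$. This proves \eqref{decay}.

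Now let $B_s(y)\subset B_R(x)$ with $y\in\Gamma_*$ and $s\le s(\varepsilon)$. Assume that $y\in\partial\Gamma_*$ or that $s\le\dist(y,\partial\Omega)$. Put $\Phi(\rho):=\|\nabla z\|_{L_2(\Omega_\rho(y))}$. In the flattening chart at $y$, let $z_1$ solve the homogeneous model problem in $D\cap B_{s/2}$ with $z_1=z$ on $D\cap\partial B_{s/2}$. Testing with $z-z_1$ gives
\[
\|\nabla(z-z_1)\|_{L_2}\le C\big(\varepsilon\Phi(s)+Ms^{n/2-1+\kappa}\big).
\]
Together with \eqref{decay}, this yields
\[
\Phi(\rho)\le C\big((\rho/s)^{n/2-1+\lambda_0}+\varepsilon\big)\Phi(s)+CMs^{n/2-1+\kappa},\qquad\rho\le s .
\]
Since $\kappa<\lambda_0$, for a small fixed $\varepsilon$ the iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} turns this into
\begin{equation}\label{iter}
\Phi(\rho)\le C\rho^{n/2-1+\kappa}\big(s^{1-\kappa-n/2}\Phi(s)+M\big),\qquad\rho\le s .
\end{equation}
After enlarging $C$, we can drop the condition $s\le s(\varepsilon)$.

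Let $d$ be the distance from $x$ to $\partial\Gamma_*$, with $d=\infty$ if $\partial\Gamma_*$ is empty. By transversality, $\dist(x,\partial\Omega)\ge c\min\{d,r_0\}$ for some $c\in(0,1)$. If $d\ge R/4$, use \eqref{iter} at $x$ with $s=cR/4$. Otherwise use it first at a nearest point $y\in\partial\Gamma_*$, with $s=R/2$. This gives the gradient estimate for $\rho\ge d$, because then $B_\rho(x)\subset B_{2\rho}(y)$. For smaller radii use \eqref{iter} at $x$ with $s=cd$.

Finally, apply the gradient estimate to the balls of radius $R/2$ centred in $\Gamma_*\cap B_{R/2}(x)$. The H\"older estimate then follows from \eqref{tr1} and Campanato's characterization of $C^\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{DN}]
\emph{Part 1.} We have $\int_\Omega\nabla\mu\cdot\nabla\phi=\langle N_*g,\phi\rangle$ for all $\phi\in H^1(\Omega)$. Case (N) of Lemma \ref{morrey}, with $R=r_0$, shows that $g\in C^\kappa$. Projecting the values of $\mu$ onto $\{|\mu|\le\|g\|_\infty\}$ does not increase the Dirichlet integral, so $\|\mu\|_\infty\le\|g\|_\infty$. Testing with $\chi^2\bar\mu$, where $\chi$ is a cut-off function for $B_\rho(x)$, gives the second inequality in \eqref{cacc}. Now \eqref{hold} follows from Lemma \ref{morrey} with $R=r/2$ and $M=r^{1-\kappa}\|N_*g\|_{Y^\kappa_r}$.

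\emph{Part 2.} Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and small support. Define the Hanzawa transform by
\[
\Theta_h(X(p,w)):=X\big(p,\;w+\chi(w-h_*(p))\,(h-h_*)(p)\big),
\]
and by the identity outside $X(\mathcal O)$. For $h$ close to $h_*$ in $W^1_\infty$, it is a bi-Lipschitz map of $\Omega$ onto itself that takes $\Gamma_*$ to $\Gamma_h$. Put
\[
\mathsf A_h:=\det(D\Theta_h)\,(D\Theta_h)^{-1}(D\Theta_h)^{-\top}.
\]
At almost every point, $\mathsf A_h$ is a smooth function of the point and of the values of $h,\nabla h,h_*,\nabla h_*$. So $h\mapsto\mathsf A_h$ is smooth from $W^1_\infty$ to $L_\infty$, with bounded derivatives near $h_*$. Moreover $\mathsf A_{h_*}=I$.

Let $\mathcal M$ be the space of all $F\in L_2(\Omega)^n$ for which
\[
\|F\|_{\mathcal M}:=\|F\|_{L_2}+\sup_{x\in\Gamma_*,\ \rho\le r_0}\rho^{1-\gamma-n/2}\|F\|_{L_2(\Omega_\rho(x))}
\]
is finite. Let $P$ be the orthogonal projection in $L_2(\Omega)^n$ onto the gradients of $H^1$ functions vanishing on $\Gamma_*$. Case (D) of Lemma \ref{morrey} shows that $P$ is bounded on $\mathcal M$. This is where $\gamma<\gamma_*$ is used.

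The Whitney extension $\tilde g$ of $g\in C^\gamma(\Gamma_*)$ is linear in $g$, is continuous, and satisfies $|\nabla\tilde g|\le C\|g\|_{C^\gamma}\dist(\cdot,\Gamma_*)^{\gamma-1}$, see \cite[Chapter VI, \S2]{Ste}. Since $\gamma>1/2$, we get $\tilde g\in H^1(\Omega)$ and $\|\nabla\tilde g\|_{\mathcal M}\le C\|g\|_{C^\gamma}$.

Let $\mu_h$ be the harmonic extension of $g$ from $\Gamma_h$, composed with $\Theta_h$. It is characterized by $P\mathsf A_h\nabla\mu_h=0$ and $\mu_h=\tilde g$ on $\Gamma_*$. Therefore
\[
\nabla\mu_h=\big(I+P(\mathsf A_h-I)\big)^{-1}(I-P)\nabla\tilde g,\qquad\langle N(h)g,\phi\rangle=\int_\Omega\mathsf A_h\nabla\mu_h\cdot\nabla\phi .
\]
Multiplication by $\mathsf A_h-I$ has norm at most $\|\mathsf A_h-I\|_\infty$, both on $\mathcal M$ and on $L_2$. So the inverse is given by a Neumann series if $\mathcal U$ is small. Since $\|N(h)g\|_Y\le C\|\mathsf A_h\nabla\mu_h\|_{\mathcal M}$, and likewise for derivatives in $h$, the first assertion follows. The same formula in $L_2$, with any $H^1$ extension $\tilde g$, gives the second.

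\emph{Part 3.} Let $f\in Y$ with $\langle f,1\rangle=0$. By the Lax--Milgram lemma there is $\mu\in H^1(\Omega)$, unique up to a constant, with $\int_\Omega\nabla\mu\cdot\nabla\phi=\langle f,\phi\rangle$ for all $\phi$. Its trace $g$ satisfies $N_*g=f$, and $g\in C^\gamma$ by part 1. This proves the assertion for $h=h_*$. Each $N(h)$ annihilates constants and has its range in $\{\langle f,1\rangle=0\}$. So the general case follows from part 2 after shrinking $\mathcal U$.
\end{proof}

\section{Extension of the Conormal Trace}\label{aB}

Let $z$ denote the distance to $\partial\Sigma$ within $\Sigma$, so that $\nu=-\nabla z$ on $\partial\Sigma$.

\begin{lemma}\label{lift}
Let $T$ be small. For each $g\in\GG_\partial$ there is $w\in\EE\cap C^1((0,T];L_2(\Sigma))$ with $w=0$ and $\partial_zw=g$ on $\partial\Sigma$, such that
\[
\|w\|_\EE+\|\partial_tw\|_\FF\le C\|g\|_{\GG_\partial}.
\]
The constant does not depend on $T$.
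\end{lemma}

\begin{proof}
Let $\|g\|_{\GG_\partial}=1$. By a partition of unity on $\partial\Sigma$ we may work in boundary normal coordinates $(y,z)$ with $y\in\R^{n-2}$. Choose $\varrho\in C_c^\infty((0,1)\times B_1)$ with integral $1$. Choose a smooth $\chi$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Define
\[
F(t,y,z):=\iint g(t-z^3s,\,y-zy')\varrho(s,y')\,ds\,dy',\qquad w:=z\,\chi(z/t^{1/3})\,F .
\]
On the support of $w(t)$, only values of $g$ at times in $[7t/8,t]$ occur. The construction commutes with the scaling $(t,y,z)\mapsto(r^3t,ry,rz)$, under which $w$ scales like a length. It therefore suffices to estimate $w$ for $t$ of order one. There
\[
|g(t',y')-g(t,y)-\nabla g(t,y)\cdot(y'-y)|\le C\big(|y'-y|^{1+\gamma}+|t'-t|^\beta\big).
\]
Averaging this affine Taylor polynomial gives an affine function of $(y,z)$ that does not depend on time. Differentiating the kernel and using the bound on the remainder, we obtain
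\[
|F|+|\nabla F|\le C,\qquad|\partial_t^i\nabla^jF|\le C_{ij}z^{1+\gamma-3i-j}\quad\text{for }3i+j\ge2,
\]
where $\nabla$ refers to $(y,z)$. Hence $w$, $\nabla w$ and $\nabla^2w$ are bounded, and $|\nabla^3w|+|\partial_tw|\le Cz^{\gamma-1}$. The bound on $\nabla^3w$ implies $[\nabla^2w]_\gamma\le C$. The boundary values of $w$ and $\partial_zw$ are as claimed.

Both $F$ and $z\nabla F$ are averages of $g$ of the above form, with fixed kernels. So $w$ and $\nabla w$ are $\beta$-H\"older continuous in time. Scaling back, we get
\[
\|w\|_\EE\le C,\qquad|\partial_tw|\le Ct^{-2/3}(t^{1/3}/z)^{1-\gamma}.
\]
Since $\gamma>1/2$, dominated convergence shows that $w\in C^1((0,T];L_2(\Sigma))$. The bound for $\partial_tw$ in $\FF$ follows from \eqref{bdd}.
\end{proof}

\end{document}
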